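\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WRank}{\mathrm{WRank}}
\newcommand{\NormWRank}{\mathrm{NormWRank}}
\newcommand{\CPRank}{\mathrm{CPRank}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\FPHP}{\mathrm{FPHP}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\pres}{\mathrm{pres}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcsinh}{arcsinh}

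\title{The sum-of-squares size and bounded-norm degree\\ of the Weak Rank Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a real $n\times n$ matrix of rank greater than $r$. Kunisky and Yu proved that refuting $XY^\top=A$, with $n\times r$ matrix variables $X,Y$, takes sum-of-squares (SoS) degree exactly $2r+2$. We strengthen this hardness result in two ways.
First, we pass from degree to size. Every refutation has $2^{\Omega(r)}$ monomials, whatever its degree, even in a dynamic version of SoS. For $A=I_n$ and $n=O(r)$ the optimal size is $r^{\Theta(r)}$. We deduce that the Inversion Principle has size $n^{\Theta(n)}$, and we obtain linear degree and exponential size bounds for tensor rank.
Second, we show that linear degree is needed even for small matrices $X,Y$. For $A=I_n$ it is needed under the constraint $\|X\|_F^2+\|Y\|_F^2\le 2nr$. For $n=r+1$ and norm budget $2n+b$ with $b\ge1$, the degree is $\min\{r,\sqrt b\}$ up to a factor logarithmic in $b$. The previous lower bound held only for an unspecified, sufficiently large budget.
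\end{abstract}

\section{Introduction}

The product of an $n\times r$ matrix and an $r\times n$ matrix has rank at most $r$. This is the \emph{Weak Rank Principle}. Kunisky and Yu~\cite{KY26} recently showed that the sum-of-squares (SoS) proof system needs degree exactly $2r+2$ to prove it over the reals.

That number is optimal, but it leaves two ways in which the principle could still be easy. A proof of high degree might have very few monomials. Also, the hardness might come only from enormous values of the variables: the argument of~\cite{KY26} looks at top-degree terms, and it gives no estimate of how large $X$ and $Y$ must be allowed to be. We rule out both possibilities.

Our first result is an exponential lower bound on the number of monomials, for every $n$ and every target matrix. For the identity matrix with $n=O(r)$, it shows that expanding a determinant is optimal up to a constant in the exponent (Theorem~\ref{thm:size}). Our second result is a degree lower bound for every norm budget (Theorem~\ref{thm:norm}). For $n=r+1$ it matches the upper bound of~\cite{KY26} up to a logarithm. In that case it determines, to this accuracy, the tradeoff between degree and Archimedean radius that Kunisky and Yu proposed for further study.

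\subsection{Sum-of-Squares Proof System}

All variables are real, and there are no Boolean axioms. We identify a system of equations $p=0$ with its set of polynomials $p$.

\begin{definition}[SoS Refutation]
An SoS refutation of a system $\mathcal S$ is an identity
\[
1+\sum_\alpha s_\alpha^2=\sum_{p\in\mathcal S}h_p\,p .
\]
Its degree is the largest degree of any $s_\alpha^2$ or $h_pp$. Its size is the number of distinct monomials among $1$, the $s_\alpha$ and the $h_p$.
\end{definition}

This is monomial size~\cite{AH19}, with repetitions not counted~\cite{Hak21}. Coefficients are free. Our size bounds also hold when a proof may derive equations and then reuse them.

\begin{definition}[Dynamic SoS Refutation]
A dynamic SoS refutation of $\mathcal S$ is a sequence of polynomials $f_1,\dots,f_m$ with $f_m=1$, together with identities
\[
f_t^2+\sum_\alpha s_{t,\alpha}^2=\sum_{g\in\mathcal S\cup\{f_1,\dots,f_{t-1}\}}h_{t,g}\,g\qquad(1\le t\le m).
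\]
Its monomials are those occurring in some $f_t$, $s_{t,\alpha}$ or $h_{t,g}$. Its size is the number of distinct such monomials.
\end{definition}

The case $m=1$ is an ordinary SoS refutation. One step can also carry out any rule of polynomial calculus (PC), or the radical and sum-of-squares rules of~\cite{PTT21}.

\subsection{Weak Rank Principle and Related Principles}

We use the encodings of~\cite{KY26}. Let $n>r$, and let $A\in\R^{n\times n}$ have rank greater than $r$.

\begin{definition}[Weak Rank Principle]
$\WRank_r^n(A)$ is the system $XY^\top=A$ in $n\times r$ matrices of variables $X,Y$. The system $\NormWRank_r^{n,B}(A)$ has one more variable $t$ and one more equation, $\|X\|_F^2+\|Y\|_F^2+t^2=B$.
\end{definition}

\begin{definition}[Inversion Principle]
Let $X,Y$ be $n\times n$ matrices of variables. An SoS proof of $\Inv_n$ is an identity
\[
\sum_{i,j}(1+k_{ij})(Y^\top X-I_n)_{ij}^2+g=\sum_{i,j}h_{ij}\,(XY^\top-I_n)_{ij},
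\]
where $g$ and the $k_{ij}$ are given as sums of squares. Its size is the number of distinct monomials in the $h_{ij}$ and in the polynomials being squared in $g$ and the $k_{ij}$.
\end{definition}

\begin{definition}[Functional Pigeonhole Principle]
Let $G$ be a bipartite graph between pigeons and holes. The system $\FPHP(G)$ has a variable $\pi_{ia}$ for each edge, and we set $\pi_{ia}=0$ for non-edges. It consists of the equations
\begin{equation}\label{eq:matching}
\pi_{ia}^2=\pi_{ia},\qquad \pi_{ia}\pi_{ib}=0\ \ (a\ne b),\qquad \pi_{ia}\pi_{ja}=0\ \ (i\ne j),
\end{equation}
and the equations $\theta_i=1$, where $\theta_i=\sum_a\pi_{ia}$.
\end{definition}

\subsection{Related Work}

The closest work is~\cite{KY26}. Besides the exact degree, it gives a Chebyshev upper bound for $\NormWRank_r^{n,B}(I_n)$, and it shows that degree $2r+2$ is still needed for some finite $B=B(n,r)$. It proves no size lower bounds, and it gives no bound on $B(n,r)$. The size--degree tradeoff of Atserias and Hakoniemi~\cite{AH19} does not help here. It requires Boolean variables, and it requires a degree well above the square root of the number of variables, which is $2nr$.

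Garl\'ik, Gryaznov, Ren and Tzameret~\cite{GGRT26} used random restrictions to prove $2^{\Omega(r)}$ size bounds for the principle in polynomial calculus resolution over $\mathbb F_2$. They also proved Sherali--Adams bounds for a CNF encoding. A tensor version over $\mathbb F_2$ is treated in~\cite{GGLST26}. These results concern other proof systems and other equations.

Soltys and Urquhart~\cite{SU04} reduced the pigeonhole principle to matrix identities, and Galesi, Grochow, Pitassi and She~\cite{GGPS23} used this reduction for PC degree bounds. As noted in~\cite{KY26}, it gives nothing for SoS, which proves the pigeonhole principle in degree $4$. We give a different reduction, which turns SoS proofs of the rank principle into \emph{PC} proofs of the pigeonhole principle. We then use the PC bounds of Razborov~\cite{Raz98} and of Mik\v sa and Nordstr\"om~\cite{MN15}.

Several other ideas are borrowed. Passing to the leading terms of a sum of squares is the strategy of~\cite{KY26}, and the coordinates $(X\pm Y)/2$ appear in their upper bound. The functional $L$ in Section~\ref{sec:norm} is the standard one for the pigeonhole principle. Lemma~\ref{lem:HL} runs the vertex-deletion induction of Heilmann and Lieb~\cite{HL72} with operator weights. Our choice of measure is in the spirit of moment matching in statistics~\cite{WY19}.

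\section{Main Results}

\subsection{Size of the Weak Rank and Inversion Principles}

\begin{theorem}\label{thm:size}
Let $n>r\ge16$, and let $A\in\R^{n\times n}$ have rank greater than $r$.
\begin{enumerate}
\item[(a)] Every dynamic SoS refutation of $\WRank_r^n(A)$ has size at least $2^{r/16}$.
\item[(b)] There is an absolute constant $c>0$ such that, if $n\le cr^2$, every dynamic SoS refutation of $\WRank_r^n(I_n)$ has size at least $r^{cr^2/n}$.
\item[(c)] $\WRank_r^n(A)$ has an SoS refutation of size at most $(e(r+2))^{2r}$.
\end{enumerate}
In particular, for $n=O(r)$ the minimum size of a refutation of $\WRank_r^n(I_n)$ is $r^{\Theta(r)}$, in both SoS and dynamic SoS.
\end{theorem}

\begin{corollary}\label{cor:inv}
The minimum size of an SoS proof of $\Inv_n$ is $n^{\Theta(n)}$.
\end{corollary}

\subsection{Degree of the Weak Rank Principle with Norm Constraints}

A factorization $A=XY^\top$ of any width has $\|X\|_F^2+\|Y\|_F^2\ge2\|A\|_*$, where $\|A\|_*$ is the nuclear norm. We measure the budget by its excess over this value.

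\begin{theorem}\label{thm:norm}
There is an absolute constant $c>0$ with the following property. Let $A\in\R^{n\times n}$ have rank $\rho>r\ge1$, and let $B=2\|A\|_*+b\|A\|$ with $b>0$. Then every SoS refutation of $\NormWRank_r^{n,B}(A)$ has degree at least
\[
c\cdot\min\Big\{r,\ \sqrt b,\ \frac{b}{\rho-r}\Big\}.
\]
\end{theorem}

For $A=I_n$ we have $B=2n+b$, and the bound is $cr$ once $b\ge nr$. So for $r\ge2$ the budget $B=2nr$ already forces linear degree. This budget says only that the entries of $X$ and $Y$ have mean square at most $1$.

\begin{corollary}\label{cor:tradeoff}
Let $n>r\ge1$ and $b\ge(n-r)^2$. The least degree $D$ of an SoS refutation of $\NormWRank_r^{n,2n+b}(I_n)$ satisfies
\[
\Omega\big(\min\{r,\sqrt b\}\big)\le D\le O\big(\min\{r,\sqrt b\,\log(2+b)\}\big).
\]
\end{corollary}

The upper bound here is from~\cite{KY26}. For $n=r+1$ the corollary covers every $b\ge1$. It shows, for example, that their bound $O(\sqrt n\log n)$ for $B=3n$ is optimal up to the logarithm. We do not remove this logarithm, and our degree bounds are linear in $r$ without attaining the exact value $2r+2$.

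\subsection{Applications}

\begin{definition}[Polynomial Encoding of Tensor CP Rank]
For a real tensor $T$ of order $k\ge2$, the system $\CPRank_r(T)$ is $\sum_{a=1}^rV_a^{(1)}\otimes\dots\otimes V_a^{(k)}=T$. Here $V_a^{(l)}$ is column $a$ of a matrix of variables $V^{(l)}$.
\end{definition}

\begin{corollary}\label{cor:tensor}
If $T$ has real CP rank greater than $r\ge16$, then every SoS refutation of $\CPRank_r(T)$ has degree greater than $r/16$ and size at least $2^{r/16}$.
\end{corollary}

For $n\times n\times n$ tensors, the degree bound in \cite[Corollary~2.21]{KY26} is of order $\sqrt r$. Their sign rank and rigidity systems become $\WRank$ when some variables are set to constants \cite[Sections~7.1 and~7.2]{KY26}. This does not increase size, so those systems also need size $2^{r/16}$.

\subsection{Proof Overview}

SoS proves the pigeonhole principle by counting, so a useful reduction must hide the variables $\pi_{ia}$ from it. We give each pigeon two holes, and we let the proof see a hole only through a factor that can vanish.

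For the size bound these factors are $\lambda_i$ and $1-\lambda_i$, and the two holes lie in separate pigeonhole instances. Setting $\lambda_i=0$ removes the pigeon from one instance, and setting $\lambda_i=1$ removes it from the other. Hence the leading coefficient of a polynomial depends only on the few pigeons in its leading monomial. Those pigeons can really be placed in holes, so a sum of squares of leading coefficients cannot vanish by accident. The squares therefore add nothing to PC. Random restrictions then give the size bounds.

For the degree bound the factors are $u_i$ and $v_i$, drawn from a heavy-tailed law on the hyperbola $u^2-v^2=1$. This gives an explicit pseudoexpectation. On squares of degree-$d$ polynomials, we show that it behaves like a mixture in which each pigeon is present with probability only $O(d/n)$. The pigeons that are present usually fit into the holes with room to spare. The exceptions, and the outcomes that break the norm budget, have exponentially small weight.

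\section{Notations}

We write $\|A\|$ for the operator norm and $\Inj(H,V)$ for the set of injections $H\to V$. For a bipartite graph $G$, let $\cB(G)$ be the real polynomial ring in the $\pi_{ia}$ modulo \eqref{eq:matching}. The equations $\theta_i=1$ are not imposed. This algebra has a basis of products $\pi_M=\prod_{ia\in M}\pi_{ia}$, indexed by the matchings $M$ of $G$.

Let $\cB_{\le w}$ be the span of the $\pi_M$ with $|M|\le w$. For a set $U$ of pigeons, let $\cB_U$ be the span of the $\pi_M$ that use only pigeons in $U$. It is generated by finitely many commuting idempotents, so as an algebra it is a finite product of copies of $\R$.

A PC derivation starts from the axioms, takes linear combinations, and multiplies by variables. Its degree is the largest degree of a line, and it is a refutation if it derives $1$.

\section{SoS Size of $\WRank$: Proof of Theorem~\ref{thm:size}}

\subsection{Upper Bound}

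The determinantal refutation in \cite[Section~4.1]{KY26} has no squares. Its multipliers have degree at most $2r$ and involve only $r+1$ rows of $X$ and $r+1$ rows of $Y$. So it has at most $\binom{2r(r+1)+2r}{2r}\le(e(r+2))^{2r}$ monomials. This proves (c).

\subsection{Auxiliary Results}

We use two published lower bounds. A graph is an $(s,\delta)$-boundary expander if, for each set $U$ of at most $s$ pigeons, at least $\delta|U|$ holes have exactly one neighbor in $U$.

\begin{theorem}[\cite{Raz98}]\label{thm:raz}
If $G$ is complete, with $m$ holes and more than $m$ pigeons, then every PC refutation of $\FPHP(G)$ has degree at least $m/2+1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.9]{MN15}}]\label{thm:mn}
If $G$ is an $(s,\delta)$-boundary expander whose pigeons have degree at most $\Delta$, then every PC refutation of $\FPHP(G)$ has degree greater than $\delta s/(2\Delta)$.
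\end{theorem}

In~\cite{MN15} the pigeon axiom is the clause $\prod_a(1-\pi_{ia})=0$. It reduces to $1-\theta_i=0$ in degree $\Delta$, so the encodings are equivalent in degree at least $\Delta$. We use the theorem only in that range.

We describe the reduction for $\CPRank_r(T)$, which is $\WRank$ when $k=2$. Fix a decomposition $T=\sum_{i\in P}t_i^{(1)}\otimes\dots\otimes t_i^{(k)}$, and call the elements of $P$ pigeons. Fix disjoint sets $H^0,H^1\subseteq[r]$ and bipartite graphs $G^0,G^1$ joining $P$ to $H^0,H^1$ respectively. Write $\cB^0=\cB(G^0)$ and $\cB^1=\cB(G^1)$. Since $\lambda^k$ and $(1-\lambda)^k$ are coprime, there are univariate polynomials $p_0,p_1$ with
\[
\lambda^kp_0(\lambda)+(1-\lambda)^kp_1(\lambda)=1 .
\]
Introduce variables $\lambda=(\lambda_i)_{i\in P}$. Define a homomorphism $\Phi$ from polynomials in the $V^{(l)}$ to $(\cB^0\otimes\cB^1)[\lambda]$ by
\[
\Phi(V_a^{(l)})=
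\begin{cases}
\sum_i\pi_{ia}\,\lambda_i\,p_0(\lambda_i)^{[l=1]}\,t_i^{(l)}&a\in H^0,\\[2pt]
\sum_i\pi_{ia}\,(1-\lambda_i)\,p_1(\lambda_i)^{[l=1]}\,t_i^{(l)}&a\in H^1,\\[2pt]
0&\text{otherwise}.
\end{cases}
\]
Here $[l=1]$ is $1$ if $l=1$ and $0$ otherwise. By \eqref{eq:matching}, $\Phi$ sends the axioms to the entries of
\begin{equation}\label{eq:axioms}
\sum_{i\in P}\Big(\lambda_i^kp_0(\lambda_i)(\theta_i^0-1)+(1-\lambda_i)^kp_1(\lambda_i)(\theta_i^1-1)\Big)\,t_i^{(1)}\otimes\dots\otimes t_i^{(k)}.
\end{equation}

The image of a monomial expands into terms $(\pi_{M^0}\otimes\pi_{M^1})\,q(\lambda)$ with two properties:
\begin{enumerate}
\item[(i)] $q$ depends only on the $\lambda_i$ for pigeons $i$ used by $M^0$ or $M^1$;
\item[(ii)] $\lambda_i$ divides $q$ if $M^0$ uses $i$, and $1-\lambda_i$ divides $q$ if $M^1$ uses $i$.
\end{enumerate}
Let $\cC_w$ be the span of all terms with these properties that use at most $w$ pigeons in total. Call a monomial \emph{$w$-narrow} if its image lies in $\cC_w$.

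\begin{proposition}\label{prop:lift}
Let $w\ge1$. Suppose that neither $\FPHP(G^0)$ nor $\FPHP(G^1)$ has a PC refutation of degree at most $2w$. Then every dynamic SoS refutation of $\CPRank_r(T)$ has a monomial that is not $w$-narrow.
\end{proposition}

\begin{proof}
For $j\in\{0,1\}$, let $J^j$ be the smallest subspace of $\cB^j_{\le2w}$ that contains every $\theta_i^j-1$ and contains $\pi_{ia}f$ whenever $f\in J^j\cap\cB^j_{\le2w-1}$. Its elements have PC derivations of degree at most $2w$, so $1\notin J^j$. Put $\widehat Q^j=\cB^j_{\le2w}/J^j$, and let $Q^j$ be the image of $\cB^j_{\le w}$ in it.

If $f\in J^j\cap\cB^j_{\le w}$ and $g\in\cB^j_{\le w}$, then $fg\in J^j$, as we see by multiplying by one variable at a time. So multiplication $Q^j\times Q^j\to\widehat Q^j$ is well defined. The same then holds for $Q=Q^0\otimes Q^1$ and $\widehat Q=\widehat Q^0\otimes\widehat Q^1$. We write $\bar s\in Q[\lambda]$ for the image of $s\in\cC_w$.

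\medskip\noindent
\emph{Claim. If $s_\alpha\in\cC_w$ and $\sum_\alpha\bar s_\alpha^2=0$ in $\widehat Q[\lambda]$, then every $\bar s_\alpha$ is zero.}

\medskip
Suppose not. Let $\lambda^\gamma$ be the lexicographically largest monomial occurring in any $\bar s_\alpha$, and let $c_\alpha\in Q$ be its coefficient in $\bar s_\alpha$. The coefficient of $\lambda^{2\gamma}$ gives $\sum_\alpha c_\alpha^2=0$. Let $U=\{i:\gamma_i>0\}$. By (i), $|U|\le w$. Let $R^j\subseteq Q^j$ be the image of $\cB^j_U$.

Set $\lambda_i=0$ for all $i\notin U$ in $s_\alpha$. By (ii), this removes every term in which $M^0$ uses a pigeon outside $U$. It does not change the coefficient of $\lambda^\gamma$. Hence $c_\alpha\in R^0\otimes Q^1$.

Now set $\lambda_i=1$ for all $i\notin U$ instead. This removes every term in which $M^1$ uses a pigeon outside $U$. The new coefficient of $\lambda^\gamma$ is the sum of the old coefficients of $\lambda^{\gamma+\gamma'}$ over all $\gamma'$ supported outside $U$. By the choice of $\gamma$, those with $\gamma'\ne0$ vanish in $Q$. Hence $c_\alpha\in Q^0\otimes R^1$.

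Together these give $c_\alpha\in R^0\otimes R^1$. Since $\cB_U^j\subseteq\cB^j_{\le w}$, the subspace $J^j\cap\cB^j_U$ is an ideal of $\cB^j_U$. So $R^j$ is a quotient algebra of $\cB^j_U$, and $R^0\otimes R^1$ is a finite product of copies of $\R$. In such an algebra, $\sum_\alpha c_\alpha^2=0$ forces all $c_\alpha=0$. This contradicts the choice of $\gamma$ and proves the claim.

Now suppose that all monomials of a dynamic refutation are $w$-narrow. By \eqref{eq:axioms}, each axiom maps to $0$ in $Q[\lambda]$. If $f_1,\dots,f_{t-1}$ also map to $0$, then the right side of the $t$th identity maps to $0$ in $\widehat Q[\lambda]$. By the claim, $f_t$ maps to $0$. So $f_m=1$ maps to $0$, contradicting $1\notin J^0$ and $1\notin J^1$.
\end{proof}

\subsection{Lower Bound}\label{sec:sizelb}

\begin{proof}[Proof of Theorem~\ref{thm:size}(a)]
We prove the bound for any tensor $T$ of CP rank greater than $r$. Any decomposition of $T$ has $|P|>r$. Let $m=\lfloor r/4\rfloor$ and $w=\lfloor r/16\rfloor$. Choose disjoint sets $H^0,H^1\subseteq[r]$ of size $m$ uniformly at random, and take both graphs to be complete. Since $2w\le m/2$, Theorem~\ref{thm:raz} lets us apply Proposition~\ref{prop:lift} for every choice.

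A monomial whose variables lie in at most $w$ columns is $w$-narrow, because a matching puts at most one pigeon in each hole. Any other monomial maps to $0$ unless all its columns lie in $H^0\cup H^1$. This event has probability at most $2^{-(w+1)}$. Some monomial fails to be narrow for every choice, so the refutation has at least $2^{w+1}>2^{r/16}$ monomials that each meet more than $w$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(b)]
Write $I_n=\sum_ie_i\otimes e_i$, so that the pigeons are the row indices. Fix disjoint $H^0,H^1$ of size $m=\lfloor r/2\rfloor$. Each pigeon draws $8$ neighbors from each of these sets, uniformly and independently with replacement. Let $s=\lfloor m^2/(10^6n)\rfloor$ and $w=\lfloor s/8\rfloor$. If $c$ is small enough, then $w\ge4$, and $r>1/c$ is large.

Consider one of the two graphs. If $l$ pigeons have fewer than $6l$ neighbors, then at least $2l$ of their $8l$ draws repeat an earlier draw. The probability that this happens for some set of $l\le s$ pigeons is at most
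\[
\sum_{l=1}^s\binom nl2^{8l}\Big(\frac{8l}m\Big)^{2l}\le\sum_{l=1}^s\Big(\frac{2^{14}e\,nl}{m^2}\Big)^l\le\sum_{l\ge1}20^{-l}=\frac1{19}.
\]
If $8l$ draws cover at least $6l$ holes, then at least $4l$ holes are drawn exactly once. So with probability at least $1/2$, both graphs are $(s,4)$-boundary expanders. Since $8\le2w\le s/4$, Theorem~\ref{thm:mn} then lets us apply Proposition~\ref{prop:lift}.

A monomial that involves at most $w$ row indices is $w$-narrow. In any other monomial, pick $w+1$ variables with distinct row indices. The variable $X_{ia}$ or $Y_{ia}$ has nonzero image only if $ia$ is an edge. So the monomial has nonzero image with probability at most $(8/m)^{w+1}$. The size is therefore at least $\frac12(m/8)^{w+1}$. Since $w+1>m^2/(8\cdot10^6n)$, this is at least $r^{cr^2/n}$ for small $c$.
\end{proof}

\section{SoS Degree of $\NormWRank$: Proof of Theorem~\ref{thm:norm}}\label{sec:norm}

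\subsection{The Pseudoexpectation}

Let $d\ge1$ and $n>r\ge25d$, and put $\eps=d/n$. We first treat the equations $XY^\top=I_n$.

Let $N=[n]\times\{+,-\}$, and let $\cB$ be the algebra of the complete bipartite graph with pigeons $N$ and holes $[r]$. Define a linear functional on $\cB$ by
\[
L[\pi_M]=1/(r)_{|M|},\qquad (r)_l=r(r-1)\cdots(r-l+1).
\]
For $S\subseteq N$ with $|S|\le r$, the restriction of $L$ to $\cB_S$ is the average over $\Inj(S,[r])$. In particular,
\begin{equation}\label{eq:design}
L[g\,\theta_j]=L[g]\qquad\text{for } j\in N,\ g\in\cB_{\le r-1}.
\end{equation}

Let $\nu$ be the measure on $[1/\eps,\infty)$ with density $\frac12z^{-2}e^{-z/(2n)}$. Its mass $|\nu|$ is at most $\eps/2$. Define the probability measure
\[
\mu=2\nu+(1-2|\nu|)\delta_0 .
\]
We regard every measure in $z\ge0$ as a measure on the hyperbola $u^2-v^2=1$, by setting $u=\pm\sqrt{1+z}$ and $v=\pm\sqrt z$ with independent uniform signs. Let $(u_i,v_i)$, for $i\in[n]$, be independent with law $\mu$, and let $z_i=v_i^2$. Define a substitution $\Psi$ by
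\[
\Psi(X_{ia})=u_i\pi_{(i,+),a}+v_i\pi_{(i,-),a},\qquad
\Psi(Y_{ia})=u_i\pi_{(i,+),a}-v_i\pi_{(i,-),a},
\]
and set $\widetilde\E[f]=\E\,L[\Psi(f)]$. Writing $x_i,y_i$ for the rows of $X,Y$, we have
\begin{equation}\label{eq:psi}
\begin{aligned}
\Psi\big((XY^\top)_{ij}\big)&=\delta_{ij}\big(u_i^2\theta_{(i,+)}-v_i^2\theta_{(i,-)}\big),\\
\Psi\big(\|x_i\|^2+\|y_i\|^2\big)&=2u_i^2\theta_{(i,+)}+2v_i^2\theta_{(i,-)}.
\end{aligned}
\end{equation}
By \eqref{eq:design}, $\widetilde\E[h\cdot(XY^\top-I_n)_{ij}]=0$ whenever $\deg h<r$. Also $\widetilde\E[1]=1$. The main task is positivity.

\begin{proposition}\label{prop:pos}
There is an absolute integer constant $C\ge25$ with the following property. If $n>r\ge Cd$, $\beta\ge Cnd$ and $c_1,\dots,c_n\in[0,1]$, then every polynomial $f(X,Y)$ of degree at most $d$ satisfies
\[
\E\Big[\Big(\beta-\sum_ic_iz_i\Big)L[\Psi(f)^2]\Big]\ge0 .
\]
In particular, taking all $c_i=0$ gives $\widetilde\E[f^2]\ge0$.
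\end{proposition}

\subsection{Auxiliary Results}

Call $\sigma,\tau\in\Inj(H,V)$ \emph{compatible} if $\sigma(a)=\tau(a')$ only when $a=a'$. Let $j(\sigma,\tau)$ be the number of $a\in H$ with $\sigma(a)\ne\tau(a)$. For $x>0$ define the symmetric matrix
\[
K_x(\sigma,\tau)=\begin{cases}(-x)^{j(\sigma,\tau)}&\text{if $\sigma,\tau$ are compatible},\\0&\text{otherwise}.\end{cases}
\]
For $S\subseteq N$, let $m_S=\prod_{(i,+)\in S}u_i\prod_{(i,-)\in S}v_i$.

\begin{lemma}\label{lem:gram}
If $\deg f\le d$, then $L[\Psi(f)^2]$ is a finite linear combination, with nonnegative constant coefficients, of expressions
\[
\sum_{\sigma,\tau\in\Inj(H,N)}K_x(\sigma,\tau)F(\sigma)F(\tau).
\]
Here $H\subseteq[r]$, $|H|\le d$ and $0<x\le2/r$. Each $F(\sigma)$ is a polynomial in the $u_i,v_i$ of total degree at most $d$ that is divisible by $m_{\sigma(H)}$.
\end{lemma}

\begin{proof}
Call a function on $\Inj(S,[r])$ \emph{harmonic} if it sums to zero over the allowed values of any one coordinate, with the others fixed. These are the functions orthogonal to every function that ignores a coordinate. By induction on $|S|$, every function on $\Inj(S,[r])$ is a sum of harmonic functions on subsets of $S$.

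In $\Psi(f)$, the coefficient of $\pi_M$ has degree at most $d$ and is divisible by $m_S$, where $S$ is the set of pigeons of $M$. Decomposing each $\pi_M$ into harmonic functions gives
\[
L[\Psi(f)^2]=\sum_{|S|,|T|\le d}\frac1{(r)_{|S\cup T|}}\sum_{\iota\in\Inj(S\cup T,[r])}F_S(\iota|_S)\,F_T(\iota|_T).
\]
Here $F_S$ is harmonic, and its values are polynomials of degree at most $d$ divisible by $m_S$.

Assume $|S|\ge|T|$ and fix $\iota|_T$. We sum $F_S$ over the injective extensions of $\iota|_{S\cap T}$ to $S$, with weight $\prod_{p\in S\setminus T}\big(1-\mathbf 1[\iota(p)\in\iota(T\setminus S)]\big)$. Expand this product. By harmonicity, every term that omits one of the indicators sums to zero. What remains is $(-1)^{|S\setminus T|}$ times the sum over extensions that map $S\setminus T$ into $\iota(T\setminus S)$. There are none unless $|S|=|T|$.

So only pairs of injections of $S$ and $T$ that have the same image $H$ and agree on $S\cap T$ contribute. Their inverses are exactly the compatible pairs in $\Inj(H,N)$. With $F(\sigma)=F_{\sigma(H)}(\sigma^{-1})$, we get
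\[
L[\Psi(f)^2]=\sum_{|H|\le d}\ \sum_{\sigma,\tau\text{ compatible}}\frac{(-1)^{j(\sigma,\tau)}}{(r)_{|H|+j(\sigma,\tau)}}F(\sigma)F(\tau).
\]

It remains to write $1/(r)_l$, for $0\le l\le2d$, as a positive combination of powers $x^l$ with $x\le2/r$. With $\alpha=r-2d$,
\[
\frac1{(r)_l}=\frac1{r!}\int_0^\infty y^{2d-l}\,y^\alpha e^{-y}\,dy .
\]
The $(d+1)$-point Gauss rule for the weight $y^\alpha e^{-y}$ has positive weights and is exact for these integrals. Its nodes are the eigenvalues of the tridiagonal matrix with diagonal entries $2i+\alpha+1$ for $0\le i\le d$ and off-diagonal entries $\sqrt{i(i+\alpha)}$ for $1\le i\le d$. By Gershgorin's theorem they are at least $r-2d-2\sqrt{dr}\ge r/2$. Take the values $x$ to be the reciprocals of the nodes.
\end{proof}

The matrix $K_x$ need not be positive semidefinite on $\Inj(H,N)$. It is so when there are few pigeons.

\begin{lemma}\label{lem:HL}
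On $\Inj(H,V)$ we have $\|K_x\|\le(1+x|V|)^{|H|}$. If $4x|V|\le1$, then $K_x\succeq2^{-|H|}I$.
\end{lemma}

\begin{proof}
We may identify $H$ with a subset of $V$. Let $G$ be the complete bipartite graph between $H$ and $V\setminus H$. For a matching $M$, let $t_M$ be the product of the transpositions given by its edges. Let $R_M$ act on functions on the symmetric group of $V$ by $(R_M\psi)(g)=\psi(gt_M)$. This operator is a self-adjoint involution. For a subgraph $G'$ of $G$, put
\[
Z_{G'}=\sum_{M\text{ a matching of }G'}(-x)^{|M|}R_M .
\]
If $g|_H=\sigma$, then $M\mapsto(gt_M)|_H$ is a bijection from the matchings of $G$ to the injections $\tau$ compatible with $\sigma$, and $j(\sigma,\tau)=|M|$. So $K_x$ is the restriction of $Z_G$ to the functions of $g|_H$. The norm bound follows from the triangle inequality.

Now let $4x|V|\le1$. We show by induction on the number of vertices that $Z_{G'}\succeq\frac12Z_{G'-p}\succeq0$ for each vertex $p$ of $G'$. We have
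\[
Z_{G'}=Z_{G'-p}-x\sum_{p'\sim p}R_{\{pp'\}}Z_{G'-p-p'} .
\]
The involution $R_{\{pp'\}}$ commutes with the positive semidefinite operator $Z_{G'-p-p'}$. Hence each summand is at most $Z_{G'-p-p'}\preceq2Z_{G'-p}$. This gives $Z_{G'}\succeq(1-2x|V|)Z_{G'-p}\succeq\frac12Z_{G'-p}$. Deleting the vertices of $H$ leaves no edges, so $Z_G\succeq2^{-|H|}I$.
\end{proof}

We need two properties of $\nu$. For a polynomial $f(u,v)$, let $\phi(f)=\frac12\big(f(1,0)+f(-1,0)\big)$.

\begin{lemma}\label{lem:measure}
Let $f(u,v)$ be a polynomial.
\begin{enumerate}
\item[(a)] If $\deg f\le d$ and $u$ divides $f$, then $\int f^2\,d\nu\ge\phi(f)^2/(2\eps)$.
\item[(b)] If $\deg f\le l$, then $\int e^{z/(4n)}f^2\,d\nu\le C_0^{\,l+1}\int f^2\,d\nu$, for an absolute constant $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=2n$.

(a) The average of $f$ over the four signs has the form $(1+z)q(z)$, with $\deg q<d$ and $q(0)=\phi(f)$. Let $\mathcal I=\int_0^\infty q^2e^{-z/s}\,dz$. The Laguerre polynomials $L_j$ are orthonormal for $e^{-y}dy$ and satisfy $|L_j(y)|\le e^{y/2}$ for $y\ge0$ \cite[(7.21.3)]{Sze75}. Expanding $q$ in the $L_j(z/s)$ and using Cauchy--Schwarz gives
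\[
q(z)^2e^{-z/s}\le(d/s)\,\mathcal I\qquad(z\ge0).
\]
So the interval $[0,1/\eps]$ contributes at most half of $\mathcal I$. By Jensen's inequality over the signs,
\[
\int f^2\,d\nu\ge\frac12\int_{1/\eps}^\infty q^2e^{-z/s}\,dz\ge\frac{\mathcal I}4\ge\frac{s}{4d}\,q(0)^2=\frac{\phi(f)^2}{2\eps}.
\]

(b) The average of $f^2$ over the signs is a polynomial $p(z)$ of degree at most $l$, nonnegative for $z\ge0$. For $z\le s$ the extra weight is at most $e^{1/2}$, so it suffices to consider $z\ge s$. Let $m$ be the maximum of $p$ on $[s,(l+2)s]$. Chebyshev's growth bound gives, for $z\ge s$,
\[
p(z)\le\Big(2+\frac{4z}{(l+1)s}\Big)^lm\le16^le^{z/(4s)}m .
\]
Therefore $\int_s^\infty e^{z/(2s)}p\,d\nu\le16^lm/s$. On the other hand, expanding $p$ in Legendre polynomials shows that its average on $[s,(l+2)s]$ is at least $m/(l+1)^2$. Hence
\[
\int p\,d\nu\ge\frac{e^{-l-2}}{2(l+1)(l+2)^2}\cdot\frac ms .
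\]
Comparing the two bounds proves (b).
\end{proof}

Next we split the law of one pair $(u_i,v_i)$ into an absent part and a present part. Let $\cP$ be the space of polynomial functions of degree at most $d$ on the hyperbola. For $S\subseteq\{+,-\}$, let $\cP_S$ be spanned by the monomials of degree at most $d$ that are divisible by $u$ if $+\in S$, and by $v$ if $-\in S$. Let $\cW=\bigoplus_S\cP_S$ be the external direct sum. For a measure $\kappa$, define a quadratic form on $\cW$ by
\begin{equation}\label{eq:gamma}
\Gamma_\kappa(f)=\sum_{S,T}2^{|S\cap T|}\int f_Sf_T\,d\kappa=\sum_{I\subseteq\{+,-\}}\int g_I^2\,d\kappa,\qquad g_I=\sum_{S\supseteq I}f_S .
\end{equation}
The second expression shows that $\Gamma_\kappa\succeq0$. Put
\[
\Gamma_\abs(f)=(1-3\eps)\phi(f_\emptyset)^2,\qquad\Gamma_\pres=\Gamma_{\mu-\nu}-\Gamma_\abs .
\]

\begin{lemma}\label{lem:split}
The form $\Gamma_\pres$ is positive semidefinite.
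\end{lemma}

\begin{proof}
We have $\mu-\nu\ge(1-\eps)\delta_0+\nu$, and $u$ divides $g_{\{+\}}$. By \eqref{eq:gamma}, Lemma~\ref{lem:measure}(a) and Cauchy--Schwarz,
\[
\Gamma_{\mu-\nu}(f)\ge(1-\eps)\phi(g_\emptyset)^2+\frac{\phi(g_{\{+\}})^2}{2\eps}\ge\frac{\phi(g_\emptyset-g_{\{+\}})^2}{(1-\eps)^{-1}+2\eps}.
\]
The denominator is at most $(1-3\eps)^{-1}$. Finally, $g_\emptyset-g_{\{+\}}=f_\emptyset+f_{\{-\}}$, and $\phi(f_{\{-\}})=0$ because $v$ divides $f_{\{-\}}$.
\end{proof}

Let $\Omega=\{\abs,\pres\}\cup[1/\eps,\infty)$, with mass $1$ on each of the two symbols and the measure $\nu$ on the ray. For a point $z$ of the ray, put $\Gamma_z=\Gamma_{\delta_z}$. Then every $\Gamma_o$ with $o\in\Omega$ is positive semidefinite, and $\int_\Omega\Gamma_o\,do=\Gamma_\mu$. For $\omega\in\Omega^n$ define
\[
U(\omega)=\{i:\omega_i\ne\abs\},\qquad\Lambda(\omega)=\sum_{i:\,\omega_i\in\R}\omega_i,\qquad W(\omega)=|U(\omega)|+\frac{\Lambda(\omega)}{4n}.
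\]

Fix $H$ and $F$ as in Lemma~\ref{lem:gram}. For $\sigma\in\Inj(H,N)$, let $S_i(\sigma)$ be the set of signs with which $i$ occurs in $\sigma(H)$. By the divisibility property, we may regard $F(\sigma)$ as an element of the summand $\bigotimes_i\cP_{S_i(\sigma)}$ of $\cW^{\otimes n}$. Using the associated bilinear forms, define
\[
M_\omega(\sigma,\tau)=\Big(\bigotimes_i\Gamma_{\omega_i}\Big)\big(F(\sigma),F(\tau)\big).
\]
This is a Gram matrix, so $M_\omega\succeq0$. The form $\Gamma_\abs$ vanishes on $\cP_S$ for $S\ne\emptyset$. Hence $M_\omega$ is supported on $\Inj(H,U(\omega)\times\{+,-\})$. Since $z\,d\mu=2z\,d\nu$, we also have
\begin{equation}\label{eq:mixture}
\int\Big(1-\frac2\beta\sum_{i:\,\omega_i\in\R}c_i\omega_i\Big)M_\omega(\sigma,\tau)\,d\omega
=2^{|\sigma(H)\cap\tau(H)|}\,\E\Big[\Big(1-\frac1\beta\sum_ic_iz_i\Big)F(\sigma)F(\tau)\Big].
\end{equation}

\begin{lemma}\label{lem:tail}
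There is an absolute constant $C_1\ge0$ such that $\int e^{W}\tr M_\omega\,d\omega\le e^{C_1d}\int\tr M_\omega\,d\omega$.
\end{lemma}

\begin{proof}
We prove this for each diagonal entry. Write $\|\cdot\|$ for the norm in $L^2(\mu)$ or $L^2(\mu^n)$. By \eqref{eq:mixture} with all $c_i=0$, we have $\int M_\omega(\sigma,\sigma)\,d\omega=2^{|H|}\|F(\sigma)\|^2$.

The weight $e^W$ is a product over $i$. So $\int e^WM_\omega(\sigma,\sigma)\,d\omega$ is the value at $F(\sigma)$ of the $n$th tensor power of
\[
\Gamma'=\Gamma_\abs+e\,\Gamma_\pres+e\int e^{z/(4n)}\Gamma_z\,d\nu(z).
\]
Define a positive semidefinite form on $\cP$ by
\[
\Theta(f)=(e-1)\big(\|f\|^2-(1-3\eps)\phi(f)^2\big)+e\int e^{z/(4n)}f^2\,d\nu .
\]
From the definitions, $\Gamma'(f)\le(2e)^{|S|}\big(\|f\|^2+\Theta(f)\big)$ for $f$ in the summand $\cP_S$. Moreover $\Theta(1)\le3(e-1)\eps+e\eps/2\le7\eps$. By Lemma~\ref{lem:measure}(b), $\Theta(f)\le(2+3C_0^{\,l+1})\|f\|^2$ when $\deg f\le l$.

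Apply Gram--Schmidt in $L^2(\mu)$ to $\cP$, in order of degree. This gives an orthonormal basis $(\ell_\alpha)$ with degrees $l_\alpha$, consisting of the constant $1$ and at most two elements of each positive degree. Thus $\sum_\alpha2^{-l_\alpha}\le3$, and Cauchy--Schwarz gives
\[
\Theta\Big(\sum_\alpha a_\alpha\ell_\alpha\Big)\le3\sum_\alpha2^{l_\alpha}\Theta(\ell_\alpha)\,a_\alpha^2 .
\]
So $\|\cdot\|^2+\Theta$ is bounded by a diagonal form. Its entry is $1+21\eps$ at the constant and $C_3^{\,l_\alpha}$ elsewhere, for an absolute constant $C_3\ge1$.

Inequalities between positive semidefinite forms are preserved by tensor products. The polynomial $F(\sigma)$ expands into products of basis elements whose degrees sum to at most $d$. Therefore
\[
\int e^WM_\omega(\sigma,\sigma)\,d\omega\le(2e)^{|H|}(1+21\eps)^nC_3^{\,d}\,\|F(\sigma)\|^2 .
\]
Since $\eps n=d$ and $|H|\le d$, the lemma follows.
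\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Let $C_2=2C_1+6$, and let $C\ge32C_2$ be an integer. It suffices to treat one expression from Lemma~\ref{lem:gram}. Compatible $\sigma,\tau$ satisfy $|\sigma(H)\cap\tau(H)|=|H|-j(\sigma,\tau)$. Hence
\[
K_x(\sigma,\tau)=2^{-|H|}K_{2x}(\sigma,\tau)\,2^{|\sigma(H)\cap\tau(H)|}.
\]
By \eqref{eq:mixture}, we must therefore show that
\[
\int\xi(\omega)\tr(K_{2x}M_\omega)\,d\omega\ge0,\qquad\text{where }\ \xi(\omega)=1-\frac2\beta\sum_{i:\,\omega_i\in\R}c_i\omega_i .
\]
Note that $1-2\Lambda/\beta\le\xi\le1$ and $2x\le4/r$. Because of the support of $M_\omega$, we may apply Lemma~\ref{lem:HL} with $V=U(\omega)\times\{+,-\}$.

Suppose first that $W\le C_2d$. Then $4(2x)|V|\le32C_2d/r\le1$, and $2\Lambda/\beta\le8C_2nd/\beta\le1/2$. So the integrand is at least $2^{-d-1}\tr M_\omega$.

Suppose instead that $W>C_2d$. On $\Inj(H,V)$ we have $\|K_{2x}\|\le(1+8|U|/r)^d\le e^{|U|/2}$. Also $|\xi|\le1+2\Lambda/\beta\le e^{\Lambda/(8n)}$. So the integrand is at least $-e^{W/2}\tr M_\omega$, and here $1\le e^{W/2}\le e^{W-C_2d/2}$.

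In both cases the integrand is at least $\big(2^{-d-1}-2e^{W-C_2d/2}\big)\tr M_\omega$. By Lemma~\ref{lem:tail}, the integral is at least
\[
\big(2^{-d-1}-2e^{-3d}\big)\int\tr M_\omega\,d\omega\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $c=1/(8C)$ and $d=\lfloor c\min\{r,\sqrt b,b/(\rho-r)\}\rfloor$. If $d=0$ there is nothing to prove. Otherwise it suffices to rule out a refutation of degree at most $2d$.

Suppose that one exists, and put $R=B-\|X\|_F^2-\|Y\|_F^2$. Reduce the refutation modulo $t^2-R$, which does not increase degrees, and take the part not involving $t$. This gives
\begin{equation}\label{eq:final}
1+\sum_\alpha\big(s_{\alpha,0}^2+R\,s_{\alpha,1}^2\big)=\sum_{i,j}h_{ij}\,(XY^\top-A)_{ij},
\end{equation}
where the $s_{\alpha,0},s_{\alpha,1}$ have degree at most $d$ and the $h_{ij}$ have degree at most $2d-2$.

Put $r'=Cd\le r$ and $n'=\rho-r+r'>r'$. Then
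\[
4Cn'd=4C(\rho-r)d+4C^2d^2\le b .
\]
Take a singular value decomposition $A=O_1\Sigma O_2^\top$, where $\Sigma=\diag(a_1,\dots,a_\rho)$ and $O_1,O_2$ have orthonormal columns. With new $n'\times r'$ matrices of variables $X',Y'$, substitute
\[
X=O_1\Sigma^{1/2}\diag(X',I_{r-r'}),\qquad Y=O_2\Sigma^{1/2}\diag(Y',I_{r-r'}).
\]
The entries of $XY^\top-A$ become linear combinations of the entries of $X'Y'^\top-I_{n'}$. Apply to \eqref{eq:final} the functional $\widetilde\E$ with parameters $n',r',d$. The right side vanishes.

By \eqref{eq:design} and \eqref{eq:psi}, we may replace the factor $R$ under $\widetilde\E$ by
\[
B-2\|A\|_*-4\sum_{i\le n'}a_iz_i=4\|A\|\Big(\frac b4-\sum_{i\le n'}\frac{a_i}{\|A\|}z_i\Big).
\]
Proposition~\ref{prop:pos}, with $\beta=b/4$ and $c_i=a_i/\|A\|$, now shows that the left side is at least $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
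Since $b/(n-r)\ge\sqrt b$, the lower bound follows from Theorem~\ref{thm:norm}. By \cite[Theorem~2.1]{KY26}, degree $2r+2$ suffices. By \cite[Theorem~2.6]{KY26}, degree $4k$ suffices for any integer $k\ge1$ with
\[
(n-r)\sinh^2\big((2k-1)\arcsinh(2/\sqrt b)\big)>b/4 .
\]
As $b\ge1$, this holds for some $k=O(\sqrt b\log(2+b))$.
\end{proof}

\section{Proofs for Lower Bound Applications}

\subsection{Inversion Principle: Proof of Corollary~\ref{cor:inv}}

By \cite[Theorem~2.3]{KY26}, $\Inv_n$ has a proof of degree $2n+2$. It involves $2n^2$ variables, so its size is $n^{O(n)}$.

Conversely, take a proof of size $S$. We build a dynamic refutation of $\WRank_n^{n+1}(I_{n+1})$. Write the rows of $X,Y$ as column vectors $x_i,y_i$. Apply the given proof to $X,Y$ with row $i$ deleted, for $i=1,2$. This derives each entry of
\[
E_i=Y^\top X-y_ix_i^\top-I_n
\]
in one dynamic step. With $Z=XY^\top$, we have
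\[
x_1^\top(E_2-E_1)\,y_1=Z_{11}^2-Z_{12}Z_{21}=1+(Z_{11}+1)(Z_{11}-1)-Z_{12}Z_{21}.
\]
So one more step derives $1$, with multipliers of degree at most $2$. The resulting refutation has size at most $n^{O(1)}(S+1)$. Theorem~\ref{thm:size}(b) gives $S\ge n^{\Omega(n)}$. \qed

\subsection{Tensor CP Rank: Proof of Corollary~\ref{cor:tensor}}

The proof of Theorem~\ref{thm:size}(a) in Section~\ref{sec:sizelb} was given for tensors of any order. It finds at least $2^{r/16}$ monomials that each meet more than $\lfloor r/16\rfloor$ columns. Each of them has degree greater than $r/16$. \qed

\end{document}
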